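\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\tM}{\widetilde M}
\newcommand{\R}{\mathbb R}

\title{Crossing geodesics and ergodicity on nonpositively curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of F.~Rodriguez Hertz,
J.~Rodriguez Hertz and W.~Wu that Liouville measure is ergodic for the
geodesic flow of every closed, connected, nonpositively curved
$C^{3+\mathrm{Lip}}$ surface with negative Euler characteristic.\par
We show that the flat geodesics form a null set by counting the pairs of
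them that cross. The tools are Lebesgue's density theorem, the Jacobi
equation and one change of variables.
\end{abstract}
\maketitle

\section{Introduction}

\begin{theorem}[\cite{RRW26}]\label{thm:main}
Suppose that a closed, connected surface $M$ with $\chi(M)<0$ carries a
Riemannian metric of class $C^{3+\mathrm{Lip}}$ whose Gaussian curvature
satisfies $K\le0$. Then Liouville measure on the unit tangent bundle $SM$
is ergodic for the geodesic flow.
\end{theorem}

This theorem was recently proved by F.~Rodriguez Hertz, J.~Rodriguez Hertz
and W.~Wu. The purpose of this paper is to give a short geometric proof
under the same hypotheses.

Write $p:SM\to M$ for the projection, $g^t$ for the geodesic flow, and
$\gamma_v(t)=p(g^tv)$. We do not normalize Liouville measure, so that
\[
 dm=dA\,d\theta,
\]
with $A$ the Riemannian area and $\theta$ the angle in the fiber.

When $K<0$, ergodicity goes back to Hedlund \cite{Hedlund34} and Hopf
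\cite{Hopf39}, and to Anosov \cite{Anosov67} in higher dimensions. When
$K\le0$, hyperbolicity is lost on the closed invariant set
\[
 \Sing=\{v\in SM: K(\gamma_v(t))=0\text{ for all }t\in\R\}
\]
of vectors tangent to \emph{flat} geodesics. Its complement is covered by
the following classical result, which is also the starting point of
\cite{RRW26}.

\begin{theorem}[Pesin \cite{Pesin77}]\label{thm:pesin}
If $M$ is as in Theorem~\ref{thm:main} and is orientable, then the
restriction of the geodesic flow to $SM\setminus\Sing$ is ergodic for the
restriction of $m$.
\end{theorem}

For this formulation, see \cite[Theorem~10.11]{BP13},
\cite[Section~6.1]{BM21} and \cite[Lemma~1.1]{Wu15}. Pesin's theorem leaves
open whether $m(\Sing)=0$, and that is what we prove.

Before \cite{RRW26}, this was known under additional assumptions. Wu
\cite{Wu15} treated the case where $\{K<0\}$ has finitely many components,
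and Wu, Liu and Wang \cite{WLW23} extended his result to surfaces without
focal points. For smooth metrics, Liu and Liu \cite{LiuLiu26} showed that
$K$ vanishes to infinite order along almost every flat geodesic, which
settles the case where the infinite-order zeros of $K$ have no area.
Lefeuvre \cite{Lefeuvre26} proved Sobolev regularity for the fiber average
of $\mathbf 1_{\Sing}$.

The proof in \cite{RRW26} shows that this fiber average is constant. It
expands $\mathbf 1_{\Sing}$ in angular Fourier modes, smooths them by a
horizontal heat flow, and compares successive modes through the
Guillemin--Kazhdan identity \cite{GK80}. The resulting commutators are
estimated with Duhamel's formula, Kannai's heat--wave formula and finite
propagation speed. We take two ideas from that paper: to aim at the
constancy of the fiber average, and to exploit the quadratic vanishing of
$K$ at its zeros. We use none of its lemmas and none of the analytic tools
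just listed.

Two observations replace them. The first is that the autocorrelation of the
fiber average counts pairs of flat geodesics passing near each other. It can
therefore be bounded below by counting only the pairs that cross. The second
is that, by the density theorem, $K$ is not just $O(s^2)$ but $o(s^2)$
within distance $s$ of almost every one of its zeros. This small gain, a
finite-regularity relative of the result of Liu and Liu, lets us discard all
nearly parallel pairs.

The first observation has its origins in integral geometry. The density of
pairs of crossing geodesics is classical \cite{Santalo76}, and it also
underlies Bonahon's intersection form \cite{Bonahon88}. In the Euclidean
plane, Davidson and Krickeberg used second moments to show that a stationary
random measure on lines which does not charge parallel pairs is almost surely
translation invariant; see \cite{HK74} and the later work of Kallenberg
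\cite{Kallenberg80}. Our argument may be read as a quantitative, curved
version of that principle. Its last step is a criterion for constancy of the
kind discussed by Brezis \cite{Brezis02}. All of the steps are proved below.

\section{Outline of the proof}\label{sec:outline}

\subsection{Goal and notation}

Ergodicity passes from a finite cover to the base, so we assume that $M$ is
oriented. Let $R_\alpha$ denote rotation of tangent vectors through the
angle $\alpha$. Put
\[
 f=\mathbf 1_{\Sing},\qquad
 \rho(x)=\int_{S_xM}f\,d\theta,\qquad
 Z=\{x\in M:K(x)=0\}.
\]
The function $\rho$ is bounded and Borel, it vanishes outside $Z$, and
$m(\Sing)=\int_M\rho\,dA$. Our goal is to prove that $\rho=0$ almost
everywhere. We may assume that $Z$ is nonempty.

Let $\tM$ be the universal cover, $d$ its distance, and
$\mathcal D\subset\tM$ a Borel fundamental domain for the deck group
$\Gamma$. Functions on $M$ and $SM$ are identified with their lifts. By the
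Cartan--Hadamard theorem, each map $\exp_x:T_x\tM\to\tM$ is a
diffeomorphism. In particular, geodesics of $\tM$ have no
self-intersections, and two distinct ones meet at most once.

We study a single quantity. For $0<s\le1$, let
\begin{equation}\label{eq:I}
 I(s)=\int_{\mathcal D}\int_{\tM}
 \bigl(s-d(x,y)\bigr)_+\,\rho(x)\rho(y)\,dA(y)\,dA(x),
\end{equation}
where $a_+=\max\{a,0\}$. The symbols $O$ and $o$ refer to limits in which
the length scale tends to zero, with constants depending only on $M$.

\subsection{The two ways of computing \texorpdfstring{$I(s)$}{I(s)}}

In polar coordinates about $x$, one finds that $I(s)$ equals
\begin{equation}\label{eq:main-term}
 \frac{\pi s^3}{3}\int_M\rho^2\,dA
\end{equation}
minus a nonnegative term measuring the oscillation of $\rho$, up to an error
$O(s^6)$. Unless $\rho$ is constant, the oscillation term is at least of
order $s^5$. This is shown in Section~\ref{sec:completion}.

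On the other hand, $I(s)$ is an integral over pairs of flat geodesics. If the
geometry near them were exactly Euclidean, the crossing pairs alone would
contribute all of \eqref{eq:main-term}. Two geodesics crossing at a small
angle $\alpha$ stay $s$-close for a time of order $s/\alpha$. Near a flat
geodesic the curvature is $o(s^2)$ on average, so the Euclidean computation
has relative error $o(s^4)/\alpha^2$. We never lose more than the whole
contribution of a pair, so this error can be truncated at $1$, and its
integral over $\alpha$ is then $o(s^2)$. Hence $I(s)$ is at least
\eqref{eq:main-term} minus $o(s^5)$, which leaves no room for oscillation.
Sections~\ref{sec:curvature} and~\ref{sec:crossing} prove this lower bound.

\section{Curvature near a flat geodesic}\label{sec:curvature}

\subsection{Curvature is smaller than quadratic on average}

Define a continuous function on $M$ and its integral over $\Sing$ by
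\[
 \kappa_s(x)=\max_{d(x,y)\le2s}|K(y)|,\qquad
 \varepsilon(s)=\int_{\Sing}\kappa_s(p(v))\,dm(v).
\]

\begin{lemma}\label{lem:density}
We have $\varepsilon(s)=o(s^2)$.
\end{lemma}

\begin{proof}
The function $K$ is of class $C^{1+\mathrm{Lip}}$ and attains its maximum at
every point of $Z$. Thus $K$ and $\nabla K$ both vanish on $Z$, and Taylor's
formula gives a constant $C$ such that
\begin{equation}\label{eq:taylor}
 |K(y)|\le C\operatorname{dist}(y,Z)^2\qquad(y\in M).
\end{equation}
In particular, $\kappa_s\le4Cs^2$ on $Z$.

Let $x$ be a Lebesgue density point of $Z$ and let $0<\delta<1$. For all
sufficiently small $s$, the set $B(x,3s)\setminus Z$ has too little area to
contain a disc of radius $\delta s$. Every point within $2s$ of $x$ is then
within $\delta s$ of $Z$, so $\kappa_s(x)\le C\delta^2s^2$ by
\eqref{eq:taylor}. Hence $\kappa_s/s^2\to0$ almost everywhere on $Z$. Since
$p(\Sing)\subset Z$, dominated convergence gives
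$\varepsilon(s)\le2\pi\int_Z\kappa_s\,dA=o(s^2)$.
\end{proof}

\subsection{Thin triangles are almost Euclidean}

The next lemma is a comparison of Rauch type, in which the curvature is
measured only near one side of the triangle.

\begin{lemma}\label{lem:hinge}
Let $v\in S_z\tM$ and $w=R_\alpha v$, where $\sin\alpha\ne0$. Let
$a,b\in\R$ be such that $\xi=bw-av$ satisfies $|\xi|\le s$, and put
\begin{equation}\label{eq:E}
 E=\frac{2s^2}{\sin^2\alpha}\int_0^1\kappa_s(\gamma_v(a\tau))\,d\tau.
\end{equation}
Then
\begin{equation}\label{eq:hinge}
 \bigl(s-d(\gamma_v(a),\gamma_w(b))\bigr)_+\ \ge\ s-|\xi|-s\min\{1,E\}.
\end{equation}
\end{lemma}

\begin{proof}
If $E\ge1$, the right-hand side is not positive. Assume that $E<1$, and put
$T=s/|\sin\alpha|$. The components of $\xi$ normal to $w$ and to $v$ have
lengths $|a\sin\alpha|$ and $|b\sin\alpha|$, so $|a|,|b|\le T$. For
$t,\lambda\in[0,1]$, set
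\[
 \sigma(t,\lambda)=\exp_z\bigl(t((1-\lambda)av+\lambda bw)\bigr),\qquad
 J=\partial_\lambda\sigma,\qquad
 N(t)=\max_{\lambda}|J(t,\lambda)|.
\]
The function $N$ is continuous and $N(0)=0$. Since
$\sigma(t,0)=\gamma_v(at)$, we have
\begin{equation}\label{eq:tube}
 d\bigl(\gamma_v(at),\sigma(t,\lambda)\bigr)\le N(t).
\end{equation}
Each curve $t\mapsto\sigma(t,\lambda)$ is a geodesic of speed at most $T$.
Along it, $J$ is the Jacobi field with $J(0)=0$ and $J'(0)=\xi$, so
$|J''|\le T^2|K(\sigma)|\,|J|$. Integrating twice in a parallel frame gives
\[
 |J(t,\lambda)|\le|\xi|
 +T^2\int_0^t|K(\sigma(\tau,\lambda))|\,N(\tau)\,d\tau .
\]

Suppose that $N\le2s$ on an interval $[0,t]$. By \eqref{eq:tube},
$|K(\sigma(\tau,\lambda))|\le\kappa_s(\gamma_v(a\tau))$ for $\tau\le t$, and
therefore
\[
 N(t)\le|\xi|+sE<2s.
\]
It follows that $N$ never reaches $2s$, so this bound holds at $t=1$. As
$\sigma(1,1)=\gamma_w(b)$, inequality \eqref{eq:tube} yields
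$d(\gamma_v(a),\gamma_w(b))\le|\xi|+sE$, which implies \eqref{eq:hinge}.
\end{proof}

\section{Pairs of crossing geodesics}\label{sec:crossing}

\subsection{The change of variables}

We parametrize pairs of vectors whose geodesics cross by the data at the
crossing point. The Jacobian does not involve the curvature.

\begin{lemma}\label{lem:crossing}
Let $\Phi\ge0$ be a Borel function on $S\tM\times S\tM$ that is invariant
under the diagonal action of $\Gamma$. Then
\[
 \int_{S\mathcal D\times S\tM}\Phi\,d(m\times m)\ \ge\
 \int_{S\mathcal D}\int_0^{2\pi}\int_{\R^2}
 \Phi(g^av,g^bR_\alpha v)\,|\sin\alpha|\,da\,db\,d\alpha\,dm(v).
\]
\end{lemma}

\begin{proof}
For $v\in S\tM$, $\alpha\in(0,2\pi)\setminus\{\pi\}$ and $a,b\in\R$, let
\[
 \Psi(v,\alpha,a,b)=(g^av,\,g^bR_\alpha v).
\]
This $C^1$ map is injective. Indeed, the geodesics of the two vectors on the
right are distinct and meet only at $p(v)$. This point determines $a$ and
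$b$, and then $v$ and $\alpha$.

We claim that the Jacobian of $\Psi$, from $dm\,d\alpha\,da\,db$ to
$m\times m$, is $|\sin\alpha|$. Translating $(a,b)$ by $(a_0,b_0)$ composes
$\Psi$ with $g^{a_0}\times g^{b_0}$, which preserves $m\times m$. So it is
enough to compute at $a=b=0$. In a local orthonormal frame, write
$v=(z,\theta)$ and $w=R_\alpha v=(z,\theta')$, so that
$dm\,d\alpha=dA(z)\,d\theta\,d\theta'$. The differential of $\Psi$ is the
identity on the two fiber directions $\partial_\theta,\partial_{\theta'}$.
Modulo these directions, it is
\[
 (\dot z,\dot a,\dot b)\longmapsto(\dot z+\dot a\,v,\ \dot z+\dot b\,w),
\]
whose determinant has absolute value $|\det(v,w)|=|\sin\alpha|$. This proves
the claim.

The right-hand side in the lemma is thus the integral of $\Phi$ over the
image under $\Psi$ of $\{v\in S\mathcal D\}$. Since $\Psi$ is injective and
$\Gamma$-equivariant, this image meets each $\Gamma$-orbit at most once. The
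left-hand side is the integral of $\Phi$ over a whole fundamental domain,
and the inequality follows.
\end{proof}

\subsection{A lower bound for the autocorrelation}

\begin{proposition}\label{prop:lower}
We have
\[
 I(s)\ge\frac{\pi s^3}{3}\int_M\rho^2\,dA-o(s^5).
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:crossing} to
\[
 \Phi(v_1,v_2)=f(v_1)f(v_2)\bigl(s-d(p(v_1),p(v_2))\bigr)_+ .
\]
The left-hand side is $I(s)$. On the right-hand side, flow invariance gives
$f(g^av)f(g^bR_\alpha v)=f(v)f(R_\alpha v)$. For fixed $\alpha$, replace
$(a,b)$ by $\zeta=be^{i\alpha}-a\in\mathbb C$. Then $|\sin\alpha|\,da\,db$
becomes Lebesgue measure $d\zeta$, and $|\zeta|=|bR_\alpha v-av|$. Keeping
only the disc $|\zeta|\le s$ and using Lemma~\ref{lem:hinge}, we obtain
\begin{equation}\label{eq:lower}
 I(s)\ge\int_0^{2\pi}\int_{|\zeta|\le s}\int_{SM}
 f(v)f(R_\alpha v)\bigl(s-|\zeta|-s\min\{1,E\}\bigr)\,dm(v)\,d\zeta\,d\alpha ,
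\end{equation}
with $E$ as in \eqref{eq:E}. The term $s-|\zeta|$ contributes exactly
$\frac{\pi s^3}{3}\int_M\rho^2\,dA$, because
\[
 \int_{|\zeta|\le s}(s-|\zeta|)\,d\zeta=\frac{\pi s^3}{3},\qquad
 \int_0^{2\pi}\int_{SM}f(v)f(R_\alpha v)\,dm(v)\,d\alpha=\int_M\rho^2\,dA.
\]

To bound the other term, fix $\alpha$ and $\zeta$. This fixes $a$,
independently of $v$. Each map $g^{a\tau}$ preserves $\Sing$ and $m$, so
\[
 \int_{\Sing}E\,dm=\frac{2s^2\varepsilon(s)}{\sin^2\alpha}.
\]
Put $c=m(SM)$ and $\beta=s\sqrt{2\varepsilon(s)}$. Since
$f(R_\alpha v)\le1$, the amount subtracted in \eqref{eq:lower} is at most
\[
 \pi s^3\int_0^{2\pi}\min\Bigl\{c,\frac{\beta^2}{\sin^2\alpha}\Bigr\}\,d\alpha
 \le4\pi s^3\int_0^\infty
 \min\Bigl\{c,\frac{\pi^2\beta^2}{4\alpha^2}\Bigr\}\,d\alpha
 =4\pi^2\sqrt c\;s^3\beta .
\]
Here we used $\sin\alpha\ge2\alpha/\pi$ on $[0,\pi/2]$. By
Lemma~\ref{lem:density}, $\beta=o(s^2)$, and the proposition follows.
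\end{proof}

\section{Completion of the proof}\label{sec:completion}

\subsection{The autocorrelation in polar coordinates}

Let $u=\rho\circ p$ and
\[
 D(r)=\|u\circ g^r-u\|_{L^2(SM,m)}.
\]
Invariance of $m$ gives
\[
 \int_{SM}u\cdot(u\circ g^r)\,dm=2\pi\int_M\rho^2\,dA-\tfrac12D(r)^2.
\]
In \eqref{eq:I}, write $y=\gamma_v(r)$ with $v\in S_x\tM$. Then
$dA(y)=j(v,r)\,dr\,d\theta$, where $j''+K(\gamma_v(r))j=0$, $j(v,0)=0$ and
$j'(v,0)=1$. Only points $x$ with $K(x)=0$ contribute to the integral. For
these, $K(\gamma_v(r))=O(r)$, and hence $j(v,r)=r+O(r^4)$, uniformly in $v$.
Therefore
\begin{align*}
 I(s)&=\int_0^s(s-r)\,r\int_{SM}u\cdot(u\circ g^r)\,dm\,dr+O(s^6)\\
 &=\frac{\pi s^3}{3}\int_M\rho^2\,dA
   -\frac12\int_0^s(s-r)\,r\,D(r)^2\,dr+O(s^6).
\end{align*}
Comparing this with Proposition~\ref{prop:lower}, we find that
\begin{equation}\label{eq:small}
 \int_0^s(s-r)\,r\,D(r)^2\,dr=o(s^5).
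\end{equation}

\subsection{The fiber average vanishes}

We claim that $D(t)=0$ for all $t>0$. The function $D$ is subadditive, by
the triangle inequality and the invariance of $m$. Also $D(q)\to0$ as
$q\to0$, as one sees by approximating $u$ in $L^2$ by continuous functions.
Fix $t>0$. Given $r>0$, write $t=nr+q$ with $n$ an integer and $0\le q<r$.
Then
\[
 D(t)\le nD(r)+D(q)\le\frac tr\,D(r)+D(q).
\]
If $D(t)>0$, this shows that $D(r)\ge c_0r$ for all small $r$, where
$c_0=D(t)/(2t)$. The integral in \eqref{eq:small} is then at least
$c_0^2s^5/20$ for all small $s$. This contradiction proves the claim.

By Fubini's theorem, almost every $x\in M$ now has the property that
\[
 \rho(\gamma_v(t))=\rho(x)
 \quad\text{for almost every }(v,t)\in S_xM\times(0,\infty).
\]
The open set $M\setminus Z$ is nonempty by the Gauss--Bonnet theorem, so we
can choose such an $x$ in it. Then $\rho(x)=0$. Polar coordinates about a
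lift of $x$ cover $\tM$, so $\rho=0$ almost everywhere, and
\[
 m(\Sing)=\int_M\rho\,dA=0.
\]
Together with Theorem~\ref{thm:pesin}, this proves
Theorem~\ref{thm:main}.\qed

\begin{remark}
The sign of $K$ entered the proof of $m(\Sing)=0$ twice. It made the
exponential maps of $\tM$ diffeomorphisms, for which the absence of conjugate
points is enough. It also gave $\nabla K=0$ on $Z$ in
Lemma~\ref{lem:density}. Without a sign condition, that lemma is proved in
the same way with $Z'=\{K=0,\ \nabla K=0\}$ in place of $Z$, since
$Z\setminus Z'$ is a one-dimensional $C^1$ submanifold and has no area. Thus
$m(\Sing)=0$ on every closed, connected, nonflat $C^{3+\mathrm{Lip}}$ surface
without conjugate points.

For a smooth closed, connected surface of genus at least two without focal
points, the flow is ergodic whenever $m(\Sing)=0$
\cite[Section~1]{WLW23}. All such surfaces therefore have ergodic geodesic
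flow. A treatment of the case without focal points, in joint work with Pesin,
is announced in \cite{RRW26}.
\end{remark}

\end{document}
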